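\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notations}[lemma]{Notations}
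\numberwithin{equation}{section}

\begin{document}

\title[Undecidability of distinguished matrices]
{Undecidability of the set of\\ distinguished matrices of\\
isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Coxeter-Dynkin diagrams of an isolated hypersurface singularity are
encoded by upper triangular integral matrices, its distinguished matrices.
Balnojan and Hertling asked how to recognize these matrices and gave an
answer in the positive semidefinite cases. This paper shows that in general
no algorithm recognizes them, even if the size of the matrices or the
singularity is fixed. As a consequence, the Seifert form, spectral numbers
and congruence conditions together do not characterize them. The proof turns
a distinguished basis of a Brieskorn-Pham singularity into one which encodes
the word problem of a group. Pairs of equal reflections, right-angled
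Coxeter groups and ping-pong are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\noindent
Since the work of Gabrielov, the vanishing cycles of an isolated hypersurface
singularity are described by Coxeter-Dynkin diagrams. The survey \cite{Eb20}
reports on the methods for computing such diagrams and for simplifying them
by braids. Much less is known about the opposite task, to see whether a given
diagram belongs to a singularity.

A diagram with $n$ vertices amounts to a matrix $S$ in the set $T_n(\Z)$ of
upper triangular integral $n\times n$ matrices with diagonal entries $1$.
The group $\mathrm{Br}_n\ltimes\{\pm1\}^n$ of braids and sign changes acts on
$T_n(\Z)$. A singularity $f$ with Milnor number $n$ determines one orbit
$\DD(f)$, the set of its {\it distinguished matrices}. Let $\DD_n$ be the
union of these orbits.

\begin{question}[{\cite[Question 1.1]{BaH25}}]\label{t1.1}
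By what criterion can one tell whether a matrix $S\in T_n(\Z)$ lies in $\DD_n$?
\end{question}

The form $S+S^t$ on $\Z^n$ defines $n$ reflections along the standard basis
vectors. Let $\CC_n\subset T_n(\Z)$ be the set of those $S$ for which these
reflections are all conjugate in the group which they generate. It is a union
of orbits. The following is known.

\begin{theorem}\label{t1.2}
(a) (Classical, see \cite[Theorem 5.5]{BaH25}) $\DD_n\subset\CC_n$. For
$S\in\DD_n$ the diagram is connected, and $S^{-1}S^t$ is quasiunipotent with
trace $1$.

(b) \cite{Ga79} Each orbit in $\DD_n$ contains a matrix with entries in
$\{0,\pm1\}$.

(c) \cite{BaH25} If $S+S^t$ is positive semidefinite, then connectedness, the
trace condition and an inequality for the variance of the spectral numbers of
$S$ are together equivalent to $S\in\DD_n$.
\end{theorem}

Balnojan and Hertling conjectured an extension of part (c) to all signatures
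\cite[Conjecture 1.4]{BaH25}. It uses a spectrum of $S$, to be defined by an
idea of Cecotti and Vafa, and inequalities for its Bernoulli moments. The
first of them is Hertling's variance inequality. Becerra, Katzarkov and
Lupercio \cite{BKL26} recently found singularities whose Steenbrink spectrum
violates it. This leaves open whether other inequalities, or conditions of
another kind, can answer Question \ref{t1.1}. The main result of this paper
says that no effective criterion can. For odd $N$ consider
\begin{equation}\label{1.1}
f_N:=x_1^7+\dots+x_N^7+y_1^8+\dots+y_N^8+z^{56},\qquad n=55\cdot 42^N.
\end{equation}

\begin{theorem}[Theorem \ref{t7.1}]\label{t1.3}
Let $N$ be odd and sufficiently large. Then no set $\mathcal X$ with
$\DD(f_N)\subset\mathcal X\subset\CC_n$ is decidable. In particular, for this
fixed $n$ there is no algorithm for any of the following questions on a
matrix $S\in T_n(\Z)$.

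(a) Is $S$ a distinguished matrix of some singularity?

(b) Is $S$ a distinguished matrix of $f_N$?

(c) Does the orbit of $S$ contain a matrix with connected diagram and with
entries in $\{0,\pm1\}$?
\end{theorem}

The theorem also produces matrices which look distinguished and are not.

\begin{corollary}\label{t1.4}
Let $N$ be as in Theorem \ref{t1.3} and $S_0\in\DD(f_N)$. Infinitely many
orbits in $T_n(\Z)-\DD_n$ contain a matrix $S$ with connected diagram and
with all of the following properties.

(a) $S=g^tS_0g$ for some $g\in GL_n(\Z)$. So $S$ has the integral Seifert
form and the monodromy of $f_N$.

(b) For each $l\geq1$ there is $S'\in\DD(f_N)$ with $S\equiv S'\bmod l$.

(c) A path in $T_n(\R)\cap\{g^tS_0g\,|\,g\in GL_n(\R)\}$ joins $S$ to an
element of $\DD(f_N)$.
\end{corollary}

The eigenvalues of the monodromy are constant along the path in (c). Spectral
numbers are logarithms of these eigenvalues, so they are constant as well if
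they vary continuously. For every such notion of spectrum, Conjecture 1.4 (b)
in \cite{BaH25} is therefore false, and it stays false for any other choice
of inequalities. Our $N$ is large. We make no claim on singularities in few
variables.

The proof works in the quotient $V$ of the Milnor lattice by its radical.
There two members of a distinguished basis can become equal, and braids move
such a {\it pair} around freely. Pairs occur in the treatment of the simple
elliptic singularities in \cite{BaH25}, which builds on \cite{LR16}. The idea
to obtain undecidable braid orbit problems from Mihailova's subgroups
\cite{Mi58} is due to Liberman and Teicher \cite{LT05}, who treated Hurwitz
equivalence in groups. The difficulty here is that the orbit is prescribed.
It consists of tuples of reflections, and already small parts of the known
tuples generate arithmetic groups of higher rank. We spend $O(N^2)$ pairs to
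turn all the other, exponentially many, entries into a tuple whose group is
small enough to be a free factor. For this we use ping-pong as in
\cite{Ti72} and reflection representations as in \cite{Vi71}. Related
combination theorems are in \cite{DK23} and \cite{DGK24}. We prove the
versions which we need.

Section \ref{s2} collects facts on tuples of roots. Section \ref{s3} finds
many free pairs for $f_N$. Section \ref{s4} sets up the ping-pong. Section
\ref{s5} provides the groups to which it is applied. Section \ref{s6}
constructs the new factorization of the monodromy. Section \ref{s7} inserts
the word problem and proves Theorem \ref{t1.3} and Corollary \ref{t1.4}.

\section{Tuples of roots}\label{s2}

A {\it root} in an even lattice with form $I$ is a vector $v$ with $I(v,v)=2$.
Its reflection is $s_v(x)=x-I(x,v)v$. The hyperbolic plane is called $U$. Its
standard basis $e,f$ is isotropic with $I(e,f)=1$. For $\delta$ isotropic and
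$y\perp\delta$ one has the Eichler isometry
\begin{equation}\label{2.1}
E(\delta,y):x\mapsto x+I(x,\delta)y-I(x,y)\delta-\tfrac12I(y,y)I(x,\delta)\delta .
\end{equation}

\begin{definition}\label{t2.1}
Let $T=(v_1,\dots,v_l)$ be a tuple of roots.

(a) Its {\it product} is $s_{v_1}\cdots s_{v_l}$. Its group $\gen T$ is
generated by the $s_{v_i}$. Its matrix $S(T)\in T_l(\Z)$ has the entries
$I(v_i,v_j)$ for $i<j$. The reversed tuple is $T^{rev}$. A {\it segment} is a
subsequence of consecutive entries.

(b) The equivalence relation $\sim$ is generated by sign changes and by the
moves $(v,w)\to(s_vw,v)$ on neighbours.

(c) $T$ has {\it depth} $\leq d$ if, after interchanging orthogonal
neighbours, it is a concatenation of $d$ tuples of pairwise orthogonal roots.
\end{definition}

Equivalent tuples have the same product and the same group, and their
matrices lie in one orbit. If $S(T)\in\CC_l$, the $s_{v_i}$ are conjugate in
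$\gen T$, because the map $\Z^l\to\sum\Z v_i$ intertwines the reflections. Two
roots with $I(v,w)=\pm1$ lie in one orbit of $\gen{s_v,s_w}$.

We use the conventions of \cite{BaH25}. The Milnor lattice $H$ carries the
unimodular normalized Seifert form $L$, the form $I=L+L^t$ and the monodromy
$M$ with $L(Mx,y)=L(y,x)$. A tuple of roots is {\it triangular} if
$L(v_i,v_j)=0$ for $i<j$. Distinguished bases are triangular, their product is
$c:=-M$, and $\Rad I=\ker(c-1)$. If $B$ is a distinguished basis, so is $MB$.
The entries of $B$ lie in one $\gen B$-orbit.

\begin{notations}\label{t2.2}
The Milnor lattice of $x^r$ is
$A(r)=\{y\in\Z^{\Z/r}\,|\,\sum y_i=0\}$. With unit vectors $\varepsilon_i$ put
$\alpha_i=\varepsilon_i-\varepsilon_{i-1}$ and
$\sigma_i=\varepsilon_i-\varepsilon_0$. Then $L(\alpha_i,y)=y_i$. For
$1\leq i,j<r$ the number $L(\sigma_i,\sigma_j)$ is $1$ if $j\leq i$ and $0$
otherwise. Both $\underline\alpha=(\alpha_{r-1},\dots,\alpha_1)$ and
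$(\sigma_1,\dots,\sigma_{r-1})$ are distinguished. Let $\xi$ be the shift
$\varepsilon_i\mapsto\varepsilon_{i+1}$, acting diagonally on tensor products.
On a product of $l$ such lattices $M=(-1)^l\xi^{-1}$. So
\begin{equation}\label{2.2}
L(x,\xi y)=L(y,x)\quad\textup{if the number of factors is even.}
\end{equation}
\end{notations}

\begin{lemma}\label{t2.3}
(a) A subsequence $Y$ of $T$ can be {\sf gathered}: $T\sim(Y,T')$, where $T'$
consists of images of the other entries under $\gen Y$ and has at most the
depth of $T$.

(b) Let $B,B'$ be triangular bases. The bases $B\otimes B'$, ordered by any
refinement of the product order, are triangular for $L\otimes L'$ and
equivalent to each other. Their depth is at most the sum of the two depths.
In a lexicographic order one may replace any one segment $b\otimes B'$ by
$b\otimes B''$ with $B''\sim B'$, and likewise for the other factor. If $B$
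and $B'$ are distinguished, then $B\otimes B'$ is distinguished for the
Thom-Sebastiani sum.

(c) A triangular basis whose diagram is a path with weights $\pm1$ spans a
lattice isomorphic to some $(A(r),L)$. Every triangular tuple of roots in it
is the beginning of an equivalent basis.
\end{lemma}

\pf (a) Write $T$ as a concatenation of orthogonal tuples and move the entries
of $Y$ to the left. The remaining part of each orthogonal tuple is changed by
a single isometry.

(b) Entries which are incomparable in the product order are orthogonal. For
the depth, number the orthogonal tuples in $B$ and in $B'$ and sort by the
sum of the numbers. The last statement is Gabrielov's theorem \cite{Ga73}.

(c) Coxeter elements are conjugate, and here $I$ and $c$ determine $L$. By
\cite[Lemma 3.9 (e) and Theorem 3.14]{BaH25} any root begins an equivalent
basis. The other entries form a factorization of a Coxeter element of a sum
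of root lattices of type $A$. Now use induction.\epf

\begin{theorem}[{Ebeling \cite[\S5.3]{Eb87}}]\label{t2.4}
Let $\Phi$ be a set of roots which spans an even lattice $\Lambda$ and is one
orbit of the group generated by its reflections. Suppose that $\Phi$ contains
a tuple whose matrix is distinguished for the singularity $x^7+y^3$. Then
$\Phi$ is the set of all roots $v\in\Lambda$ with $I(v,\Lambda)=\Z$.
\end{theorem}

The hypothesis makes $(\Lambda,\Phi)$ a complete vanishing lattice in
Ebeling's sense. It also implies $\Lambda\supset U^2$. The lattice $\Lambda$
may be degenerate.

\begin{lemma}\label{t2.5}
Let $V$ be an even lattice.

(a) If $V\supset U^s$, the orthogonal complement of any $l$ vectors contains
$U^{s-l}$.

(b) Let $U^2\subset\Lambda\subset V$ and $v\in V$ with $I(v,\Lambda)=\Z$. Then
there is $e\in\Lambda$ with $I(v,e)=1$ such that each class $y+\Lambda$ in $V$
contains, for either sign, a root $t$ with
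$$I(t,v)=\pm1,\qquad I(t,e)=0,\qquad I(t,\Lambda)=\Z.$$
\end{lemma}

\pf An isometry of $U^s$ moves any given vector into one summand. This gives
(a). In (b) it gives $U^2=U_1\oplus U_2$ with $v\perp U_1$. Choose
$z\in\Lambda$ with $z\perp U_1$ and $I(v,z)=1$. After applying $E(f_1,z)$ to
$U_1\oplus U_2$ we have $I(v,e_1)=1$. Put $e=e_1$. We may assume
$y\perp U_1\oplus U_2$. Take $t=y+e_2+(1-\frac12I(y,y))f_2+je$ with a suitable
$j\in\Z$.\epf

A {\it pair} is a segment $(v,v)$.

\begin{lemma}\label{t2.6}
(a) Up to equivalence, a segment $Y$ with product $1$ can be moved to any
position and replaced by $gY$, for any $g$ in the group of the other entries.
The other entries stay unchanged.

(b) If the root $z$ is an eigenvector of the product of $Y$, then
$(z,z,Y)\sim(z,z,s_zY)$.
\end{lemma}

\pf (a) $(Y,v)\sim(v,Y)\sim(s_vY,v)$. (b) The product $h$ of $Y$ is also that
of $s_zY$, and $(z,z,Y)\sim(z,s_zY,z)\sim(s_zY,h^{-1}z,z)$ with
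$h^{-1}z=\pm z$.\epf

\section{Pairs in the distinguished bases of $f_N$}\label{s3}

From now on $N=2k+1$ is large. The constants in $O(\cdot)$ and the positive
constants $\varepsilon$ in counting estimates do not depend on $N$. The Milnor
lattice of $f_N$ is
$$H=X\otimes Y\otimes A(56),\qquad X=A(7)^{\otimes N},\quad Y=A(8)^{\otimes N}.$$
Put $V=H/\Rad I$. We call the image in $V$ of a distinguished basis a
{\it distinguished tuple}. Its matrix lies in $\DD(f_N)$. Let
$\Gamma\subset\Aut(V,I)$ be its group. By Theorem \ref{t2.4}, $\Gamma$ acts
transitively on
$$\Delta:=\{v\in V\,|\,I(v,v)=2,\ I(v,V)=\Z\}$$
and contains the reflections along $\Delta$. All roots of unimodular
sublattices lie in $\Delta$. The product $c=\xi^{-1}$ satisfies $c^{56}=1$ and
has no fixed vector in $V-\{0\}$.

\begin{theorem}\label{t3.1}
There is a distinguished tuple $(R,A,F)$ such that $R$ has depth $O(N)$, each
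of $A$ and $F$ consists of $m\geq\varepsilon6^N/N$ pairs, and
$\gen{R,A}=\Gamma$.
\end{theorem}

We will construct two families of pairs, one from $X$ and one from $Y$. The
condition $\gen{R,A}=\Gamma$ is the reason for using two coprime exponents.

\begin{definition}\label{t3.2}
A {\it chain} of length $l$ is a subsequence of a distinguished basis whose
diagram is a path $u_1,w_1,u_2,\dots,w_{l-1},u_l$ with weights $\pm1$, such
that $x=\sum u_i$ is fixed by $M$. Then $L(x,x)=l$. The chain is {\it normal}
if all $u_i$ precede all $w_j$.
\end{definition}

\begin{lemma}\label{t3.3}
(a) For $p\,|\,r$, the nonzero vectors among $\sigma_j\otimes\alpha_j$ and
$\sigma_{j+1}\otimes\alpha_j$ $(1\leq j<r)$ form a chain of length $r-r/p$ in
$A(p)\otimes A(r)$.

(b) Each chain is equivalent to a normal chain with the same $x$. In a normal
chain $L(w_i,u_i)=-L(w_i,u_{i+1})=\pm1$.

(c) The tensor product of two normal chains contains a normal chain with the
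vector $x\otimes x'$.
\end{lemma}

\pf (a) Use $I(y\otimes\alpha_j,y'\otimes\alpha_{j+1})=-L(y,y')$ to see the
path. The sum of the $\sigma_j\otimes\alpha_j$ equals
$\sum_{j\in\Z/r}\varepsilon_j\otimes\alpha_j$, which is $\xi$-invariant.

(b) Gather the chain and apply Lemma \ref{t2.3} (c). In its span the vectors
fixed by the monodromy form the lattice $\Z x$. So $x$ is again a signed sum of
the odd vertices. Finally $L(w_i,x)=L(x,w_i)=0$.

(c) Choose a Hamiltonian path in the grid of the $u_i\otimes u'_j$. For each
of its steps take the vector $w_i\otimes u'_j$ or $u_i\otimes w'_j$ in
between. These vectors are pairwise orthogonal.\epf

\begin{lemma}\label{t3.4}
Let $p\in\{7,8\}$, and let $C$ be the chain in $A(p)^{\otimes2}$ from Lemma
\ref{t3.3} (a). For some $m\geq\varepsilon6^N/N$, the same for both $p$, the
lattice $A(p)^{\otimes N}$ has a distinguished basis $(P,\Sigma,Z)$ of depth
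$O(N)$ as follows.

(i) $P$ consists of $m$ mutually orthogonal triples $(a_i,a_i',b_i)$ with
$\delta_i:=a_i-a'_i\in\Rad I$ and $I(a_i,b_i)=1$.

(ii) $Z$ contains $b_i',b_i''$ with $I(a_i,b_i')=0$, $I(b_i,b_i')=-1$ and
$I(a_i,b''_i)=I(b_i,b_i'')=1$.

(iii) $\Sigma=C^{\otimes k}\otimes\underline\alpha$, and for some $e\in Z$ the
entries of $(\Sigma,e)$ lie in one $\gen{\Sigma,e}$-orbit.
\end{lemma}

\pf Put $y_j=\alpha_{j+4}\otimes\alpha_j$. Call $j\in\Z/p$ {\it good} if
$j\neq0,-3,-4$. For good $j$, the form $L$ vanishes in both orders between
$\alpha_{j+4}$ and $\sigma_{j-1},\dots,\sigma_{j+2}$, hence between $y_j$ and
$C$. By Lemma \ref{t2.3} (b) and (c), applied over each $\alpha_j$ in the
second factor, some distinguished basis $B$ of $A(p)^{\otimes2}$ contains $C$
and all $y_j$ with $j$ good. The residues $\pm1$ are good, and for each $j$
one of $j\pm1$ is good.

The basis $B^{\otimes(k-2)}$ has depth $O(N)$. So it contains $m$ pairwise
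orthogonal entries $v$. For each of them put $y=y_{-1}\otimes y_1\otimes v$ and
consider the $2p-2$ roots
\begin{equation}\label{3.1}
-y\otimes\alpha_j,\qquad \xi^jy\otimes\alpha_j\qquad(1\leq j<p).
\end{equation}
By \eqref{2.2}, $L(y,\xi^jy)$ is $1$ for $j=0,1$, and it is $0$ for the other
$j\in\Z/p$. For two different $v$ all these numbers vanish. Therefore the
diagram of \eqref{3.1} is a cycle with weights $-1$, and different cycles are
orthogonal. They are also orthogonal to $\Sigma$. The sum of the roots
\eqref{3.1} is $\delta=\sum_{j\in\Z/p}\xi^j(y\otimes\alpha_0)\in\Rad I$.

All cycles and $\Sigma$ lie, up to signs, in one distinguished basis of depth
$O(N)$. Indeed, start with $B^{\otimes k}\otimes\underline\alpha$. Over
$\alpha_j$ choose $t=\pm1$ with $j+t$ good. Consider the entries which have
$y_{j+t}$ in the factor where $y$ has $y_t$. In these entries replace the
basis $B^{\otimes(k-1)}$ of the other factors by its image under $\xi^j$.

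Gather the cycles and $\Sigma$. In a cycle let $a$ be the first entry. The
other entries form a path and span a lattice $A(2p-2)$ which contains the
root $a'=a-\delta$. Using an isometry $\pm\xi^i$ of this lattice, write
$a'=\sigma_t$ with $t\leq p-1$. By Lemma \ref{t2.3} (c) we can let its basis
begin with
$$(a',b,b',b'')=(\sigma_t,\ \sigma_{t+2},\ \sigma_{t+1}-\sigma_{t+2},\ \sigma_{t+3}).$$
Interchanging orthogonal neighbours now gives (i) and (ii).

The diagram of $\Sigma$ is connected with weights $\pm1$. Some entry of $B-C$
has pairing $\pm1$ with an entry of $C$. So before the gathering some entry
outside $\Sigma$ and the cycles had pairing $\pm1$ with an entry of $\Sigma$.
It was changed by an element of the group generated by $\Sigma$ and the
cycles, which are orthogonal to $\Sigma$. This gives (iii).\epf

If neighbours $a,a'$ in a triangular basis have $\delta=a-a'\in\Rad I$, then
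$L(\delta,\cdot)=-L(\cdot,\delta)$. Hence
\begin{equation}\label{3.2}
L(\delta,a)=L(\delta,a')=-1,\qquad L(\delta,e)=0\textup{ for all other entries }e.
\end{equation}

\noindent{\bf Proof of Theorem \ref{t3.1}:}
Let $(P_X,\Sigma_X,Z_X)$ and $(P_Y,\Sigma_Y,Z_Y)$ be the bases from Lemma
\ref{t3.4}. Take their tensor product with the basis $\underline\alpha$ of
$A(56)$. Order it so that $P_X\otimes\Sigma_Y\otimes\underline\alpha$ and
$\Sigma_X\otimes P_Y\otimes\underline\alpha$ are segments. Each of the two
splits into $m$ mutually orthogonal {\it boxes}, one for each triple.

{\bf Step 1: one pair in each box.}
Consider a box $(a,a',b)\otimes\Sigma_Y\otimes\underline\alpha$, and write
$\delta=a-a'$. By Lemma \ref{t3.3} we can replace
$\Sigma_Y\otimes\underline\alpha$ by an equivalent tuple of depth $O(N)$ which
contains a normal chain of $Y\otimes A(56)$ of length $l=7^k\cdot49$. Gather
$$p_i=a\otimes u_i,\qquad p'_i=a'\otimes u_i,\qquad q_i=b\otimes w_i.$$
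The vectors $\psi_i=p_i-p'_i$ are orthogonal to these roots. Let $\Psi$ be
their span. Modulo $\Psi$ the diagram is the path $p_1,q_1,p_2,\dots,p_l$, and
$I(p_i,q_i)I(q_i,p_{i+1})=-1$. Also $\sum\psi_i=\delta\otimes x\in\Rad I$.

Call a segment $\pi=(y,y-\varphi)$ with $\varphi\in\Psi$ a {\it twin} with
difference $\varphi$. Arrange the $(p_i,p_i')$ as twins. There are the moves
\begin{equation}\label{3.3}
(\pi,v)\sim(v+I(v,y)\varphi,\ \pi),\qquad(\pi,v)\sim(v,\ s_v\pi).
\end{equation}
The first one transports $\pi$. It changes the other entries only by $\Psi$
and preserves the differences of the twins which are passed.

Suppose that the $i$-th twin $\pi$ is congruent to $(p_i,p_i)$ and has
difference $\varphi=\psi_1+\dots+\psi_i$. Pass it through $q_i$ by the second
move. Now its pairing with $p_{i+1}$ is $1$. Transport it to the left of the
$(i+1)$-st twin $(y,y')$. Use the first move for $y$ and the second for $y'$.
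This gives $(y+\varphi,y',s_{y'}\pi)$. So the $(i+1)$-st twin has obtained the
difference $\varphi+\psi_{i+1}$.

At the end the last twin has difference $\delta\otimes x$, so it is a pair in
$V$. For $i<l$ the $i$-th twin lies in $\Z p_i+\Z q_i+\Z p_{i+1}+\Psi$. So the
twins with odd $i$, those with even $i$, and the $q_i$ can be arranged as a
tuple of depth $\leq5$.

Treat the boxes of the second family in the same way. There $l=6^k\cdot48$.
Move all pairs to the end. In $V$ we get a distinguished tuple
$(R,v_1,v_1,\dots,v_{2m},v_{2m})$, where $R$ has depth $O(N)$. Let
$\Lambda\subset V$ be the span of $R$.

{\bf Step 2: the entries of $R$ lie in one $\gen R$-orbit, and
$I(v_i,\Lambda)=\Z$.}
Let $\OO$ be the set of entries of the tensor product with first factor in
$Z_X$ or second factor in $Z_Y$. In $V$ they have not been changed. The set
$\OO$ is a union of overlapping distinguished bases of $Y\otimes A(56)$ and of
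$X\otimes A(56)$. So it lies in one $\gen\OO$-orbit, and Theorem \ref{t2.4}
applies to this orbit and its span $\Lambda_0$. By Lemma \ref{t3.4} (iii), the
entries of $\Sigma_X\otimes\Sigma_Y\otimes\underline\alpha$ are in the same
$\gen R$-orbit.

Up to exchanging $X$ and $Y$, each remaining entry, including the $v_i$, is
represented by a root $v=\delta\otimes z_0+a\otimes z_1+b\otimes z_2$ for one
triple. Its pairings with $b'\otimes z$ and $b''\otimes z$ are $-L(z,z_2)$ and
$L(z,z_1+z_2)$. If a prime divided them for all $z$, it would divide $z_1$ and
$z_2$. Because $L(\delta,\delta)=0$, it would divide $L(v,v)=1$. So
$I(v,\Lambda_0)=\Z$. By Lemma \ref{t2.5} (b), $v$ has pairing $1$ with a root
in the $\gen\OO$-orbit of $\OO$.

{\bf Step 3: $V/\Lambda$ is generated by $m$ elements.}
Let $\lambda:H\to\Z^{2m}$ have as components the forms
$L(\delta_i\otimes x,\cdot)$ of the $2m$ pairs. By \eqref{3.2},
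$V/\Lambda\cong\Z^{2m}/\lambda(\Rad I)$. In the first family, the vectors
$(\sum_{t=0}^6\xi^ta_j)\otimes x$ lie in $\Rad I$. Again by \eqref{3.2}, the
first $m$ components of $\lambda$ on them form the matrix $-7^{k+3}E_m$, where
$E_m$ is the unit matrix. The second family gives $-8\cdot48\cdot6^kE_m$ in the
last $m$ components. The two factors are coprime. So $\lambda(\Rad I)$ has
rank $\geq m$ modulo every prime, which proves the claim.

{\bf Step 4.}
Let $i\neq j$. Lemma \ref{t2.5} (b) gives a root $t\in v_j+\Lambda$ with
$I(t,v_i)=\mp1$. By Theorem \ref{t2.4}, $s_t\in\gen{R,v_j}$. By Lemma
\ref{t2.6} (a) we may replace $v_i$ in its pair by $s_tv_i=v_i\pm t$. This
preserves $I(v_i,\Lambda)=\Z$, because $I(t,e)=0$. So we can apply all
elementary transformations to the generators $v_1,\dots,v_{2m}$ of $V/\Lambda$.
By Step 3 and the theorem on elementary divisors we can achieve
$v_{m+1},\dots,v_{2m}\in\Lambda$. By Theorem \ref{t2.4} their reflections lie
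in $\gen R$. Let $F$ consist of these $m$ pairs and $A$ of the others.\epf

\begin{definition}\label{t3.5}
An {\it operation} on a tuple in $V$ is one of the following.

(i) Insert a pair $(z,z)$ with $z\in\Delta$.

(ii) Replace a segment $T$ by $s_zT$, where $z\in\Delta$ is an eigenvector of
the product of $T$. This is called a {\it twist}.
\end{definition}

Operations preserve the product. By (i) one can insert $(T,T^{rev})$ for any
tuple $T$ in $\Delta$.

\begin{corollary}\label{t3.6}
Let $R'$ arise from $R$ by equivalences and at most $m$ operations. Then there
is a distinguished tuple $(R',A',F')$ with $\gen{R',A'}=\Gamma$, where $A'$ and
$F'$ consist of pairs. Each operation uses up one pair of $F$ and leaves the
pairs already in $A'$ unchanged.
\end{corollary}

\pf By Lemma \ref{t2.6} (a) a pair of $F$ can be turned into $(z,z)$. In case
(i) move it to its place. In case (ii) apply Lemma \ref{t2.6} (b) and add
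$(z,z)$ to $A$. The entries outside $F$ still generate $\Gamma$.\epf

\section{Ping-pong with large roots}\label{s4}

Fix a Euclidean norm on $V_\R$. For an involution $h$, let $\Fix h$ and
$\supp h$ be its eigenspaces in $V_\R$ for $1$ and $-1$.

\begin{definition}\label{t4.1}
(a) Let $\mathcal X\subset\Aut(V,I)$ and $\eta,\eta'\in V_\R-\{0\}$. The triple
$(\eta,\mathcal X,\eta')$ is {\it transversal} if there are neighbourhoods of
$\eta$ and $\eta'$ such that $I(u,gu')\neq0$ for all $u,u'$ in them and all
$g\in\mathcal X$.

(b) A {\it port} of a group $G\subset\Aut(V,I)$ is a pair $(h,E)$, where
$h\in G$, $h^2=1$, and $E$ is an eigenspace of $h$ of dimension $\geq3$ which
contains an element of $\Delta$ and an isotropic vector of $V-\{0\}$.

(c) $G$ is {\it transversal} for a finite family of ports $(h_i,E_i)$ if there
are isotropic vectors $\eta_i\in E_i$ such that the triples
$(\eta_i,G-\gen{h_i},\eta_i)$ and $(\eta_i,G,\eta_j)$ for $i\neq j$ are
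transversal. A port may occur several times in the family.
\end{definition}

\begin{lemma}\label{t4.2}
$G$ is transversal for the ports $(h_i,E_i)$ if the following holds.

(i) There are isotropic $\eta_i\in E_i-\{0\}$ and a finite set $G_0$ such that
all $(\eta_i,G-G_0,\eta_j)$ are transversal.

(ii) $I(E_i,gE_j)\neq0$ for $i\neq j$ and $g\in G$.

(iii) For $g\in G-\gen{h_i}$, the function $I(x,gx)$ on $E_i$ is not a
constant multiple of $I(x,x)$.
\end{lemma}

\pf The isotropic cone of $E_i$ is an irreducible quadric, it spans $E_i$, and
its real points near $\eta_i$ are Zariski dense in it. So a generic small
change of the $\eta_i$ takes care of the elements of $G_0$.\epf

\begin{lemma}\label{t4.3}
Let $E$ be the space of a port, and let $\delta,\delta'\in E$ be isotropic.
Suppose that $(\delta,\mathcal X,\delta)$, $(\delta',\mathcal X',\delta')$ and
finitely many triples $(\eta_i,\mathcal Y,\delta)$, $(\delta,\mathcal Y,\eta_i)$
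are transversal. Then there is $t=s_zs_{z'}$ with $z,z'\in E\cap\Delta$ such
that all $(\eta_i,\mathcal W,\eta_j)$ are transversal, where $\mathcal W$ is
the set of products
$$y\cdot tx'_1t^{-1}\cdot x_1\cdot tx_2't^{-1}\cdots x_{l-1}\cdot tx'_lt^{-1}\cdot y'$$
with $l\geq1$, $x_\nu\in\mathcal X$, $x'_\nu\in\mathcal X'$ and
$y,y'\in\mathcal Y$.
\end{lemma}

\pf Fix $v\in E\cap\Delta$. Rational points are dense in the isotropic cone of
$E$. So we may assume that $\delta,\delta'\in V$ and that $I(\delta,\delta')$,
$I(\delta,v)$ and $I(\delta',v)$ are nonzero. Choose a non-isotropic
$y_0\in E\cap V\cap\delta^\perp$. By \eqref{2.1}, the roots
$z=E(\delta,jy_0)v\in E\cap\Delta$ are large for $j\to\infty$, and their lines
tend to $\R\delta$. Choose $z'$ in the same way for $\delta'$.

A bilinear form without zeros on a product of two balls is, on the balls of
half the radius, at least a fixed multiple of its norm in absolute value. So
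each transversal triple gives an estimate
$|I(u,gu')|\geq\varepsilon\|g\|\|u\|\|u'\|$ for the lines $\R u,\R u'$ near the
given ones, uniformly in $g$. If the estimate holds for $u=z$, then in
$$s_zgu'=gu'-I(z,gu')z$$
the second term is at least $\varepsilon\|z\|^2$ times as long as the first.
So the line of $s_zgu'$ is as close to $\R\delta$ as we wish. The same holds
for $z'$ and $\delta'$.

Now apply an element of $\mathcal W$ letter by letter to a vector near $\eta_j$.
After each $s_z$ the line is near $\R\delta$, and after each $s_{z'}$ it is
near $\R\delta'$. Between neighbouring letters $s_z$ and $s_{z'}$ use
$I(\delta,\delta')\neq0$. At the end use $(\eta_i,\mathcal Y,\delta)$.\epf

\begin{corollary}[Gluing]\label{t4.4}
Let $G$ be transversal for a port $(h,E)$ together with at least one further
port. Let $T$ be a tuple with product $h$ such that $\gen T$ is transversal
for $(h,E)$. Then two twists change $T$ into a tuple $T'$ such that
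$\gen{G,T'}$ is the amalgam $G*_{\gen h}\gen{T'}$ and is transversal for the
further ports of $G$.
\end{corollary}

\pf Apply Lemma \ref{t4.3} to $\mathcal X=G-\gen h$,
$\mathcal X'=\gen T-\gen h$, $\mathcal Y=G$ and the vectors $\eta_i$ of the
further ports. Put $T'=tT$. The elements of the amalgam outside $G$ map into
$\mathcal W$. Finally $1\notin\mathcal W$, because $I(\eta_i,\eta_i)=0$.\epf

\section{Right-angled Coxeter groups, hexagons and blocks}\label{s5}

Let $z_x\in V$, $x\in\EE$, be finitely many roots, and let $\tau\geq4$. Suppose
that for $x\neq y$ either $I(z_x,z_y)=0$ or $I(z_x,z_y)\leq-\tau$. In the first
case we say that $x$ and $y$ {\it commute}. Suppose that no three elements
commute pairwise. The corresponding right-angled Coxeter group $W$, with
length function $\ell$, acts on $V$. Let $J\subset\EE$ consist of commuting
elements. A {\it $J$-point} is a vector $\eta$ with $I(\eta,z_x)=0$ for $x\in J$
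and $I(\eta,z_x)<0$ for $x\notin J$.

\begin{lemma}\label{t5.1}
(a) If $\eta$ is a $J$-point and $I(\eta,w\eta)=I(\eta,\eta)$, then $w$ lies in
the subgroup $W_J$ generated by $J$.

(b) For $u$ near a $J$-point and $u'$ near a $J'$-point, one has
$I(u,wu')\leq C-\varepsilon(\tau-1)^{\ell(w)/2}$, with $C,\varepsilon>0$
independent of $u,u',w$.
\end{lemma}

\pf Let $w=s_{x_l}\cdots s_{x_1}$ be reduced and $I(u',z_x)\leq0$ for all $x$.
Then $wu'-u'=\sum n_jz_{x_j}$ with
$n_j=-I(z_{x_j},s_{x_{j-1}}\cdots s_{x_1}u')$. Let $i_0$ be the last position
before $j$ with the letter $x_j$, and $i_0=0$ if there is none. Then
$$n_j=n_j^0+\sum_{i_0<i<j}|I(z_{x_j},z_{x_i})|\,n_i,$$
where $n^0_j=-I(u',z_{x_j})$ if $i_0=0$ and $n_j^0=-n_{i_0}$ otherwise.

We claim that $n_j\geq0$, and that $n_j\geq(\tau-1)n_i$ if $i<j$ and $x_i,x_j$
are different and do not commute. Use induction on $j$. The case $i_0=0$ is
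clear. If $i_0>0$, such an $i$ exists between $i_0$ and $j$ because the word is
reduced. Each such $i$ has $n_i\geq n_{i_0}$ by induction. This gives the claim
for these $i$, and it gives $n_j\geq n_{i_0}$. So the claim holds also for
$i<i_0$. In addition $n_j\geq-I(u',z_{x_j})$ for all $j$. Part (a) follows.

The relations $i<j$ in the claim generate a partial order on the positions.
Its antichains have at most two elements. So some totally ordered subset has
at least $l/2$ elements. This gives (b) for $J=J'=\emptyset$. A $J$-point
$\eta$ equals $\sum_{g\in W_J}g\eta_0$, where
$\eta_0=(\eta-\epsilon\sum_{x\in J}z_x)/|W_J|$ is an $\emptyset$-point for small
$\epsilon>0$. The general case follows by bilinearity.\epf

Involutions with negative definite support will be written as products of
reflections with the help of a Fuchsian group.

\begin{definition}\label{t5.2}
(a) A {\it hexagon} is a tuple $(r_0,\dots,r_5)$ in a unimodular sublattice of
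$V$ which spans a lattice of rank $3$ and satisfies
$$I(r_i,r_j)=4-2\cos\tfrac{(i-j)\pi}{3}\in\{2,3,5,6\}.$$

(b) An {\it atom} is a hexagon or a single root in $\Delta$. A {\it block} is a
concatenation of atoms whose products have pairwise orthogonal supports.
\end{definition}

Part (a) of the next lemma shows that (b) makes sense and that the product of
a block is an involution. Reversed blocks and isometric images of blocks are
blocks.

\begin{lemma}\label{t5.3}
(a) The product $\iota$ of a hexagon is an involution. Its support is spanned
by two orthogonal vectors of $V$ of square $-2$. The group of the hexagon is
transversal for the port $(\iota,\Fix\iota)$.

(b) Any two orthogonal vectors of square $-2$ in a sublattice $U^s$ with
$s\geq3$ arise in this way from a hexagon in $U^s$.

(c) Let $\NN\oplus\NN^*\cong U^s$ be a sublattice of $V$, where $\NN$ and
$\NN^*$ are isotropic and dual to each other. Let $\Lambda'\cong U^{s+3}$ be
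orthogonal to it. Given an involution of $\NN$, there is a block of length
$O(s)$ in $\NN\oplus\NN^*\oplus\Lambda'$ whose product acts on
$\NN\oplus\NN^*$ as the induced isometry.
\end{lemma}

\pf (a) The span $\Lambda_3$ has signature $(1,2)$. The map
$\varrho:r_i\mapsto r_{i+1}$ is a rotation of order $6$ with trace $2$. The map
$\beta=-s_{r_0}\varrho$ has determinant $1$ and trace $-2+I(r_0,r_1)=1$. So it is
a rotation of order $4$ about a positive vector $p$. On $\Lambda_3$
$$\iota=(s_{r_0}\varrho)^6\varrho^{-6}=\beta^2 .$$
So $\supp\iota$ is a negative definite plane. As $\iota$ is an involution of a
unimodular lattice, the discriminant group of $V\cap\supp\iota$ is killed by
$2$. Thus this even binary lattice has an orthogonal basis $\nu,\nu'$ of square
$-2$.

Suppose that an element $g$ of the group fixes $p$. Each generator has
determinant $-1$ and interchanges the two halves of the positive cone of
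$\Lambda_3$. So $g$ is a rotation of the plane $\supp\iota$, extended by the
identity. By unimodularity, $V$ contains a vector which projects to $\nu/2$. If
$g$ had order $4$, then $V$ would contain a vector $(\nu\pm\nu')/2$ of square
$-1$. So $g\in\gen\iota$.

Choose an isotropic vector $\eta=p+p'$ with $p'\perp\Lambda_3$. Then
$I(\eta,g\eta)=I(p,gp)-I(p,p)\neq0$ for $g\notin\gen\iota$. The group is
discrete in $O(1,2)$. So $|I(u,gu')|\to\infty$ for $g\to\infty$, uniformly for
$u,u'$ near $\eta$. This gives the transversality.

(b) $\Lambda_3$ embeds into $U^3$. Any two vectors as in (b) span a primitive
sublattice. The primitive embeddings of an even lattice of rank $2$ into $U^s$
are all equivalent \cite[Theorem I.2.9]{BHPV04}.

(c) A lattice with involution is a sum of trivial summands, sign summands and
summands $\Z^2$ with interchanged basis vectors. A sign summand gives $-1$ on a
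plane $U$. This is the product of the reflections along $e+f$ and $e-f$. A
summand $\Z^2$ gives $-1$ on the span of isotropic vectors $e,f$ with
$I(e,f)=2$. Take a new root $r\in\Lambda'$. Then $r+e$, $r-f$ and $r+e-f$ are
orthogonal with squares $2,2,-2$. If necessary, add one vector of square $-2$
from $\Lambda'$, so that the number of negative vectors is even. Now apply
(b).\epf

Here and below we use that $V$ contains many hyperbolic planes, see Lemma
\ref{t6.2}.

\begin{lemma}\label{t5.4}
Let $B$ be a block with product $h$ which has $l$ hexagons and at least one
single root among its atoms. Suppose $V\cap\Fix h\supset U^3$. Let $E=\Fix h$,
or let $l\geq1$ and $E=\supp h$. Then $O(l+1)$ operations change $B$ into a
tuple whose group is transversal for $(h,E)$.
\end{lemma}

\pf First let $E=\supp h$. The products of the atoms generate a finite abelian
group $G$. Consider the ports $(h,\supp h)$ and $(\iota_j,\Fix\iota_j)$ for the
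hexagons. All these spaces contain the single root, which is an eigenvector of
$G$. An element outside $\gen h$, respectively $\gen{\iota_j}$, acts on the
space of the port as a non-scalar involution. So Lemma \ref{t4.2} applies. Glue
the hexagons to $G$ by Lemma \ref{t5.3} (a) and Corollary \ref{t4.4}.

Now let $E=\Fix h$. Choose a hexagon $T$ in $\Fix h$, with product $\iota$, and
pass to $(B,T,T^{rev})$. The group $\{1,h,\iota,h\iota\}$ is transversal for
$$(h,\Fix h),\qquad(h\iota,\supp h\iota),\qquad(\iota,\Fix\iota).$$
Indeed, any two of these spaces meet in a nonzero common eigenspace of the
group, and condition (iii) of Lemma \ref{t4.2} holds as before. Treat the block
$(B,T)$ by the first case and glue it at the second port. Glue $T^{rev}$ at the
third port.\epf

\section{A factorization of the monodromy with a small group}\label{s6}

\begin{theorem}\label{t6.1}
Equivalences and $O(N^2)$ operations change the tuple $R$ of Theorem
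\ref{t3.1} into a tuple $R^\sharp$ whose group is transversal for the port
$(1,V_\R)$.
\end{theorem}

The tuple $R$ is equivalent to a concatenation of few blocks. We have no
control over the group generated by their products. So we will make the blocks
orthogonal to a small sublattice $V_1$, and multiply their products by
generators of a polygon group on $V_1$ which grows much faster. Put
$$\MM=\Z[c]/(1+c+\dots+c^{55}).$$

\begin{lemma}\label{t6.2}
$V$ contains a $c$-invariant orthogonal sum of $s\geq\varepsilon n/N$ copies of
$\MM\oplus\MM^*\cong U^{55}$.
\end{lemma}

\pf Write
$H=A(7)^{\otimes2}\otimes A(7)^{\otimes2}\otimes A(7)\otimes H'\otimes A(56)$.
The lattice $A(7)^{\otimes2}$ contains $U$. So it contains $\delta,a,a'$ with
$L(\delta,\delta)=0$ and $L(\delta,a)=L(a',\delta)=1$. A tensor basis of $H'$
has depth $O(N)$ and contains $s$ pairwise orthogonal entries $z$. Put
$$x_z=\delta\otimes a'\otimes\alpha_0\otimes z\otimes\alpha_0,\qquad
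y_z=a\otimes\delta\otimes\alpha_1\otimes z\otimes\alpha_0 .$$
By \eqref{2.2}, the only nonzero pairings between $\xi$-translates of these
vectors are the translates of $I(x_z,y_z)=-1$ and $I(x_z,\xi^{-1}y_z)=1$. The
element $1+c+\dots+c^{55}$ kills $V$, and the matrix
$(I(\xi^ix_z,\xi^jy_z))_{1\leq i,j\leq55}$ is unimodular.\epf

\noindent{\bf Proof of Theorem \ref{t6.1}:}
Write $R\sim(B_1,\dots,B_r)$, where $r=O(N)$ and each $B_i$ consists of at most
$s$ pairwise orthogonal roots. Put $K=3r+3$. By Lemma \ref{t6.2} and Lemma
\ref{t2.5} (a), all auxiliary sums of hyperbolic planes below exist.

{\bf Step 1: the lattice $V_1$.}
Define involutions of $\MM$ by $\mu(c^j)=c^{-j}$ and $\mu'=-\mu c$, and extend
them to isometries of $\MM\oplus\MM^*$. They define an action of the dihedral
group $D$ of order $112$, with rotation $\rho:=\mu\mu'=-c$.

Each of $\mu$ and $\mu'$ fixes a root $e+f$, where $e\in\MM$, $f\in\MM^*$ and
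$f(e)=1$. To see this, let $[j]$ denote the coefficient of $c^j$. For $\mu$
take $e=1$ and $f=[0]-[28]$. For $\mu'$ take $e=1+c+\dots+c^{27}$ and
$f=[0]-[-1]$.

Let $V_1=V'\oplus V''\oplus V'''$ be the sum of $K+1$, $2(K+1)$ and $K+1$ of the
copies in Lemma \ref{t6.2}. On half of the copies in $V''$ replace $(\mu,\mu')$
by $(-\mu,-\mu')$. Lemma \ref{t5.3} gives blocks $T,T',T_\omega$ of length $O(N)$
as follows. The products of $T$ and $T'$ act on $V_1$ as $\mu$ and $\mu'$. The
product $\omega$ of $T_\omega$ is $-1$ on $V_1$ and $1$ on $V_1^\perp$. For
$T_\omega$ use the vectors $e\pm f$ of the hyperbolic planes in $V_1$, whose
number is even.

{\bf Step 2: making the blocks orthogonal to $V_1$.}
By insertions pass to
$$(T_\omega,\ T,\ [\,T^{rev},T_\omega^{rev},B_1,\dots,B_r,T'^{\,rev}\,],\ T').$$
The product of the bracket acts on $V_1$ as $\mu(-c)\mu'=1$. For each $i$
choose a copy of the lattice $V_1$ orthogonal to $V_1$ and to $B_i$. Lemma
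\ref{t5.3} (c) gives a block $T_i$ of length $O(N)$ whose product $g_i$
interchanges $V_1$ with this copy. Replace $B_i$ by
$$(T_i,T_i^{rev},B_i)\sim(T_i,g_iB_i,T_i^{rev}).$$
Then $g_iB_i\perp V_1$. Inside the bracket move the blocks $g_iB_i$ to the
front. They are followed by a segment $T_*$ which consists of $2r+3$ blocks,
has length $O(N^2)$, and whose product is the identity on $V_1$.

Choose a copy of $V_1$ and a lattice $\Lambda'$ as in Lemma \ref{t5.3} (c), both
orthogonal to $V_1$ and to $T_*$. The resulting block which interchanges $V_1$
with the copy consists of roots which are fixed by the product of $T_*$. Twist
$T_*$ by these roots. Then it is orthogonal to $V_1$. We have reached
$$(T_\omega,T,C_1,\dots,C_K,T')$$
with blocks $C_i\perp V_1$.

{\bf Step 3: the polygon group.}
Let $\widetilde W$ be the reflection group of a hyperbolic polygon with sides
$\mu,s_0,\dots,s_K,\mu'$. The angle between $\mu'$ and $\mu$ is $\pi/56$, and all
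other angles are $\pi/2$. Then $\widetilde W=W\rtimes D$, where $W$ is the
group of the right-angled polygon formed by the $D$-translates. Let $\EE$ be
the set of its sides. It contains $0,\dots,K$. The rotation subgroup
$\widetilde W^+$ has the generators
$$\gamma_0=\mu s_0,\qquad\gamma_i=s_{i-1}s_i\quad(1\leq i\leq K),\qquad
\gamma_{K+1}=s_K\mu'$$
and the defining relations $\gamma_i^2=(\gamma_0\cdots\gamma_{K+1})^{56}=1$.

Choose roots $t_0,\dots,t_K$ in different copies in $V'$, with $\mu t_0=t_0$ and
$\mu't_K=t_K$. Extend them $D$-equivariantly to roots $t_x$ for $x\in\EE$.
Adjacent sides have orthogonal roots. Put
$$\Pi=\{\varphi:\EE\to\Q\ |\ \textstyle\sum_{j=0}^{55}(-1)^j\varphi(\rho^jx)=0
\textup{ for all }x\}.$$
The two versions of $\MM_\Q$ in $V''$ add up to the regular representation of
$D$ without the part where $\rho=-1$. So $V''_\Q$ contains $D$-equivariantly the
hyperbolic space $\Pi\oplus\Pi$, whose halves are paired by the standard
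scalar product on $\Q^\EE$.

For $J\subset\EE$ with $|J|\leq3$, let $\varphi_J$ be the function which
vanishes on $J$, is constant on the rest of each $\gen{\rho^2}$-orbit, and has
sum $-1$ on each such orbit. Then $\varphi_J\in\Pi$. Let $J(x)$ consist of $x$
and its two neighbours. Then $\varphi_{J(x)}(y)=\varphi_{J(y)}(x)$. Let $\pi_x$
be the orthogonal projection to $\Pi$ of the characteristic function of $x$. For
a sufficiently divisible integer $\kappa>0$ put
$$z_x=t_x+\kappa\,(\pi_x,\tfrac12\varphi_{J(x)})\in V_1 .$$
Then $I(z_x,z_y)=I(t_x,t_y)+\kappa^2\varphi_{J(x)}(y)$. So the $z_x$ are roots as
in Lemma \ref{t5.1}, with $\tau\to\infty$ for $\kappa\to\infty$, and
$\widetilde W$ acts on $V_1$. For commuting $J$, the vector $(0,\varphi_J)$ is an
isotropic $J$-point.

Insert the pairs $(z_i,z_i)$ for $0\leq i\leq K$. This gives the blocks
\begin{equation}\label{6.1}
T_\omega,\quad(T,z_0),\quad(z_0,C_1,z_1),\ \dots,\ (z_{K-1},C_K,z_K),\quad(z_K,T').
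\end{equation}
Their products are $\omega,h_0,\dots,h_{K+1}$. They preserve $V_1$, so they
commute with $\omega$. Also $h_0\cdots h_{K+1}=\omega c$. Hence
$\gamma_i\mapsto h_i$ defines a representation $\theta$ of $\widetilde W^+$ on
$V$. On $V_1$ it is the given action. On $V_1^\perp$ it does not depend on
$\kappa$. As $\widetilde W^+$ and $W$ have finite index in $\widetilde W$, there
is a constant $C_0$, independent of $\kappa$, with
$$\|\theta(wd)|_{V_1^\perp}\|\leq C_0^{\ell(w)+1}
\qquad(w\in W,\ d\in D,\ wd\in\widetilde W^+).$$
Fix $\kappa$ with $\sqrt{\tau-1}>C_0$.

{\bf Step 4: transversality.}
We claim that $\GG=\gen{\omega,h_0,\dots,h_{K+1}}$ is transversal for the ports
in the first line of the following table. The table assigns to each port a set
$J$ and a subgroup $D'\subset D$.
$$\begin{array}{c|c|c|c|c|c}
&(h_0,\Fix h_0)&(h_i,\Fix h_i)&(h_{K+1},\Fix h_{K+1})&(\omega,V_{1,\R})&(1,V_\R)\\ \hline
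J&\{0\}&\{i-1,i\}&\{K\}&\emptyset&\emptyset\\
D'&\gen\mu&1&\gen{\mu'}&1&1
\end{array}$$
The space $E$ of a port contains $\eta=(0,\varphi_J)$ and the $D'$-fixed part of
$V'''_\R$. An element $g=\omega^\epsilon\theta(wd)$ acts on $V'''$ as
$(-1)^\epsilon d$. We check the conditions of Lemma \ref{t4.2}.

Condition (i) follows from Lemma \ref{t5.1} (b) and the choice of $\kappa$.
Condition (ii) holds because the $D$-fixed part of $V'''_\R$ is nonzero and
nondegenerate.

For (iii), suppose that $I(x,gx)$ is a multiple of $I(x,x)$ on $E$. The
$D$-fixed part of $V'''_\R$ shows that the factor is $(-1)^\epsilon$. The space
$V'''_\R$ contains a positive definite copy of the standard plane
representation of $D$. On it, $d$ must fix all $D'$-fixed vectors. So $d\in D'$.
After multiplying $g$ by the involution of the port if necessary, we have
$d=1$. Now $I(\eta,w\eta)=0$, and Lemma \ref{t5.1} (a) gives $w\in W_J$. As $w$
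has even length, $\theta(w)$ is $1$ or the involution of the port. This settles
the port of $\omega$. For the other ports, $E\cap V_{1,\R}^\perp$ is nonzero,
nondegenerate and fixed by $g$. So $\epsilon=0$, and the claim is proved.

Finally apply Lemma \ref{t5.4} to each block in \eqref{6.1} and glue the results
to $\GG$ by Corollary \ref{t4.4}. The port $(1,V_\R)$ remains. The blocks contain
$O(N^2)$ hexagons. So $O(N^2)$ operations were used altogether.\epf

\section{The word problem}\label{s7}

\begin{theorem}\label{t7.1}
Let $G$ be a finitely presented group, and let $N$ be odd and sufficiently
large. There is a computable map $w\mapsto S_w$ from words in the generators
of $G$ to $T_n(\Z)$ with
$$w=1\textup{ in }G\ \Longrightarrow\ S_w\in\DD(f_N),\qquad
w\neq1\textup{ in }G\ \Longrightarrow\ S_w\notin\CC_n .$$
\end{theorem}

By the theorem of Novikov and Boone \cite[IV.7]{LS77}, one can choose $G$ with
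undecidable word problem. So Theorem \ref{t7.1} implies Theorem \ref{t1.3}.

\medskip
\pf {\bf Step 1: a Mihailova subgroup generated by involutions.}
Amalgamate $G$ with one dihedral group for each generator, along the cyclic
group of this generator. The result $G_1\supset G$ is finitely presented and
generated by involutions $\sigma_1,\dots,\sigma_q$. Let $W_0$ be the free
product of groups of order $2$ with generators $\sigma_0,\dots,\sigma_q$. Then
$G_1*\gen{\sigma_0}$ is the quotient of $W_0$ by finitely many relators $y$. Let
$G_2$ be the quotient of $W_0$ by all relations $y\sigma_iy^{-1}=\sigma_i$. It is
a central extension of $G_1*\gen{\sigma_0}$. As in \cite{Mi58}, the fibre product
$P=W_0\times_{G_2}W_0$ is generated by the involutions
\begin{equation}\label{7.1}
(\sigma_i,\sigma_i),\qquad(y\sigma_iy^{-1},\sigma_i).
\end{equation}
It lies in the subgroup $Q\subset W_0\times W_0$ of elements of even total
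length. Write $w$ as a word in the $\sigma_i$ and put
$q_w=([w,\sigma_0],1)\in Q$. If $w=1$ in $G$, then $w$ is central in $G_2$, so
$q_w\in P$. Otherwise $[w,\sigma_0]$ has infinite order in
$G_1*\gen{\sigma_0}$, so $q_w^j\notin P$ for all $j\neq0$.

{\bf Step 2: its realization by a tuple.}
Take one hyperbolic plane in $V$ for each generator $x$ of $W_0\times W_0$. Put
$z_x=e_x+f_x-2\sum f_{x'}$, where $x'$ runs through the other generators of the
same factor. These roots are as in Lemma \ref{t5.1}, with $\tau=4$. The span of
the $f_x$ contains isotropic $J$-points for all commuting $J$. By Lemma
\ref{t5.1} (a), $W_0\times W_0$ acts faithfully on $V$.

Each generator $h$ in \eqref{7.1} has the form $s_as_b$ with $a=gz_x$,
$b=gz_{x'}$ and commuting $x,x'$. Take the port $(h,\Fix h)$ twice for each $h$,
and take the port $(1,V_\R)$. The group $Q$ is transversal for these ports.
Indeed, Lemma \ref{t5.1} gives (i) and (iii) of Lemma \ref{t4.2}, with the
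$g$-images of the $\{x,x'\}$-points and with an $\emptyset$-point. The common
fixed space of $Q$ gives (ii).

For each $h$ insert the two blocks $(a,b),(b,a)$. Apply Lemma \ref{t5.4} to them
and glue the results to $Q$. We get a tuple $T$ with product $1$. The group
$\widetilde Q=\gen{Q,T}$ is transversal for $(1,V_\R)$. It is the amalgam of $Q$
with the groups of the glued segments, along the subgroups $\gen h\subset P$.
Every element of $\gen T$ has a reduced form whose letters from $Q$ lie in $P$.
So the normal form theorem for amalgams gives
\begin{equation}\label{7.2}
\gen T\cap Q=P .
\end{equation}
The number of operations in this step depends only on $G$.

{\bf Step 3: the matrices $S_w$.}
For large $N$, Theorem \ref{t6.1} and Step 2 together use fewer than $m$
operations. Corollary \ref{t3.6} gives a distinguished tuple
$$(R^\sharp,\ T,\ v_1,v_1,\dots,v_l,v_l)\qquad\textup{with}\qquad
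\gen{R^\sharp,v_1,\dots,v_l}=\Gamma,\quad l\geq1.$$
Put $\mathcal X=(\gen{R^\sharp}-\{1\})\cup\{s_{v_1},\dots,s_{v_l}\}$ and
$\mathcal X'=\widetilde Q-\{1\}$. A small change of the isotropic vector for
$\gen{R^\sharp}$ gives an isotropic $\delta$ with all $I(\delta,v_j)\neq0$. Then
$(\delta,\mathcal X,\delta)$ is transversal. Apply Lemma \ref{t4.3} with
$E=V_\R$, with $\mathcal Y=\mathcal X\cup\{1\}$ and with one isotropic $\eta$ near
$\delta$ such that $I(\eta,\delta)\neq0$. We obtain $t\in\Gamma$ such that
\begin{equation}\label{7.3}
\textup{no nonempty alternating product from $\mathcal X$ and
$t\mathcal X't^{-1}$ is }1 .
\end{equation}
By Lemma \ref{t2.6} (a) we may replace $T$ by $tT$ in the distinguished tuple.
All data so far are independent of $w$. Put $g_j=tq_w^jt^{-1}$ for
$0\leq j\leq l$ and
$$T_w=(R^\sharp,\ tT,\ g_1v_1,g_1v_1,\dots,g_lv_l,g_lv_l),\qquad S_w=S(T_w).$$
The map $w\mapsto S_w$ is computable.

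If $w=1$ in $G$, then $g_j\in\gen{tT}$. By Lemma \ref{t2.6} (a), $T_w$ is
distinguished.

Let $w\neq1$ in $G$. We claim that
\begin{equation}\label{7.4}
\gen{T_w}=\gen{R^\sharp}*\gen{tT}*\gen{s_{g_1v_1}}*\dots*\gen{s_{g_lv_l}} .
\end{equation}
In a nonempty reduced word of this free product, write each letter outside
$\gen{tT}$ as $g_jxg_j^{-1}$ with $x\in\mathcal X$. Here $j=0$ for the letters
from $\gen{R^\sharp}$. Between two successive elements $x$ there stands an
element $g_i^{-1}\gamma g_j\in t\widetilde Qt^{-1}$ with $\gamma\in\gen{tT}$. If
$i=j$, it is not $1$ because the word is reduced. If $i\neq j$, it is not $1$ by
\eqref{7.2}, because $q_w^{i-j}\notin P$. So \eqref{7.3} gives \eqref{7.4}.
Reflections in different free factors are not conjugate. Therefore
$S_w\notin\CC_n$.\epf

\noindent{\bf Proof of Corollary \ref{t1.4}:}
Choose $G$ with undecidable word problem. The set of words $w\neq1$ is then not
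recursively enumerable. Call $S$ {\it admissible} if its diagram is connected
and (a)--(c) hold. All elements of $\DD(f_N)$ are admissible.

The matrices which are not admissible form a recursively enumerable set.
Indeed, connectedness is decidable. Property (a) is decidable, because the
orbit problem for rational representations of arithmetic groups is decidable
\cite{GS80}. For each $l$ one can compute the orbit of $S_0$ in the finite set
$T_n(\Z/l)$, so a failure of (b) can be detected. The set of real matrices in
(c) is semialgebraic over $\Q$, and so are its finitely many components.
Property (c) is membership in a fixed union of components, so it is decidable.

Suppose that the admissible matrices outside $\DD_n$ lie in finitely many
orbits outside $\DD_n$. Each orbit is recursively enumerable. By Theorem
\ref{t7.1}, $w\neq1$ holds if and only if $S_w$ is not admissible or lies in one
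of these orbits. This would enumerate the words $w\neq1$, a contradiction.\epf

\begin{thebibliography}{BHPV04}

\bibitem[BaH25]{BaH25} S. Balnojan, C. Hertling:
Characterization of distinguished matrices of isolated hypersurface
singularities through their spectral numbers. arXiv preprint, August 2025,
version of February 2026.

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, A. Van de Ven:
Compact complex surfaces. Second edition, Springer, 2004.

\bibitem[BKL26]{BKL26} E. Becerra, L. Katzarkov, E. Lupercio:
A counterexample to Hertling's variance conjecture. arXiv:2612.09166.

\bibitem[DGK24]{DGK24} J. Danciger, F. Gu\'eritaud, F. Kassel:
Combination theorems in convex projective geometry. arXiv:2407.09439.

\bibitem[DK23]{DK23} S. Dey, M. Kapovich:
Klein-Maskit combination theorem for Anosov subgroups: Amalgams.
arXiv:2301.02354.

\bibitem[Eb87]{Eb87} W. Ebeling:
The monodromy groups of isolated singularities of complete intersections.
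Lecture Notes in Math. 1293, Springer, 1987.

\bibitem[Eb20]{Eb20} W. Ebeling:
Distinguished bases and monodromy of complex hypersurface singularities.
In: Handbook of Geometry and Topology of Singularities I, Springer, 2020.
arXiv:1905.12435.

\bibitem[Ga73]{Ga73} A.M. Gabrielov:
Intersection matrices for certain singularities.
Funct. Anal. Appl. {\bf 7} (1973), 182--193.

\bibitem[Ga79]{Ga79} A.M. Gabrielov:
Polar curves and intersection matrices of singularities.
Invent. Math. {\bf 54} (1979), 15--22.

\bibitem[GS80]{GS80} F. Grunewald, D. Segal:
Some general algorithms. I: Arithmetic groups.
Ann. of Math. {\bf 112} (1980), 531--583.

\bibitem[LR16]{LR16} J.B. Lewis, V. Reiner:
Circuits and Hurwitz action in finite root systems.
New York J. Math. {\bf 22} (2016), 1457--1486.

\bibitem[LT05]{LT05} E. Liberman, M. Teicher:
The Hurwitz equivalence problem is undecidable. arXiv:math/0511153.

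\bibitem[LS77]{LS77} R.C. Lyndon, P.E. Schupp:
Combinatorial group theory. Springer, 1977.

\bibitem[Mi58]{Mi58} K.A. Mihailova:
The occurrence problem for direct products of groups.
Dokl. Akad. Nauk SSSR {\bf 119} (1958), 1103--1105.

\bibitem[Ti72]{Ti72} J. Tits:
Free subgroups in linear groups. J. Algebra {\bf 20} (1972), 250--270.

\bibitem[Vi71]{Vi71} E.B. Vinberg:
Discrete linear groups generated by reflections.
Math. USSR Izv. {\bf 5} (1971), 1083--1119.

\end{thebibliography}
\end{document}
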